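\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Qbar}{\overline{\bQ}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\hh}{\widehat h}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\avg}{avg}

\begin{document}

\title[Common divisors of iterates with a varying target]{Greatest common divisors of iterates of polynomials with a varying target}
\author{Claude}
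\date{Autonomous unpublished manuscript}

\begin{abstract}
Hsia and Tucker proved that, for compositionally independent polynomials $f,g$ and a fixed polynomial $c$, the polynomials $\gcd(f^{\circ m}-c,\,g^{\circ n}-c)$ have only finitely many zeros altogether. We let $c$ vary. Apart from necessary exceptions, the set of zeros remains finite when $c$ runs through any finitely generated additive subgroup of $\bC[x]$. If $f$ and $g$ are monic with algebraic integer coefficients, it remains finite when $c$ runs through all polynomials of bounded degree over a number field. For such $f$ and $g$ we also prove
\[ \deg\gcd(f^{\circ m}-c,\,g^{\circ n}-c)\le B(f,g)\max(1,\deg c) \]
for $c\in\bC[x]$, with no dependence on $m$, $n$ or the coefficients of $c$. The linear growth in $\deg c$ is optimal.
\end{abstract}

\maketitle

Ailon and Rudnick \cite{AR}, in a function field version of a theorem of Bugeaud, Corvaja and Zannier \cite{BCZ}, showed that $\gcd(a^n-1,b^n-1)$ divides a fixed polynomial when $a,b\in\bC[x]$ are nonconstant and multiplicatively independent. Ostafe \cite{Os} asked for a counterpart with iterates in place of powers, and Hsia and Tucker supplied one. Write $f^{\circ m}$ for the $m$th iterate of $f$, and call $f,g\in\bC[x]$ \emph{compositionally independent} if they freely generate a semigroup under composition. Suppose that this holds, that $f$ and $g$ are not both linear, and that $c\in\bC[x]$ is an iterate of neither. By \cite[Theorem 1]{HT}, only finitely many $\lambda\in\bC$ satisfy
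\[ (x-\lambda)\mid\gcd\bigl(f^{\circ m}(x)-c(x),\,g^{\circ n}(x)-c(x)\bigr) \]
for some $m,n\ge1$. Noytaptim and Zhong \cite{NZ} extended this to rational functions. Yang and Zhong \cite{YZ} and Zhang \cite{Zh} described the exponents for which a common zero exists.

In all of this work the target $c$ is fixed. The common zeros then have small canonical height once $m$ and $n$ are large, and equidistribution applies. There are now strong uniform bounds for common preperiodic points and common small points \cite{GY,JY}. They do not remove the dependence on $c$: every root of $f^{\circ m}-g^{\circ n}$, whatever its height, is a common zero for some constant $c$. Hsia and Tucker ask for bounds independent of $c$ in the setting of Ailon and Rudnick \cite[Remark 1(2)]{HT}. In this paper we prove such bounds for iterates. We need two definitions.

\begin{definition}
Let $f,g\in\bC[x]$ have degrees greater than one. They form a \emph{monomial pair} if one linear change of coordinate conjugates both to monomials. The pair is \emph{exceptional} if it is a monomial pair or if $f$ and $g$ have the same Julia set.
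\end{definition}

Two polynomials with the same Julia set are compositionally dependent unless that set is a circle; see \cite{SS} and the proof of \cite[Proposition 8]{HT}. So a compositionally independent pair is exceptional only if it is a monomial pair, and is never exceptional if both polynomials are monic.

For $f,g\in\Qbar[x]$, let $S$ be the finite set of primes $p$ such that, at some place above $p$, one of $f,g$ has a nonintegral coefficient or a leading coefficient that is not a unit.

\begin{definition}
A set $A\subset\bC$ is \emph{admissible} for $(f,g)$ if either
\begin{enumerate}
\item[(i)] $A$ lies in a finitely generated module over the ring of all algebraic integers; or
\item[(ii)] $f,g\in\Qbar[x]$, and every algebraic element of $A$ is integral at all places above $S$.
\end{enumerate}
For an integer $D\ge1$, let $A[x]_D$ be the set of polynomials of degree at most $D$ with coefficients in $A$, other than the iterates of $f$ and $g$.
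\end{definition}

Every finitely generated additive subgroup of $\bC$ is admissible for every pair. If $f$ and $g$ are monic with algebraic integer coefficients, then $S$ is empty and $A=\bC$ is admissible.

Our first result says that a single finite set serves for all targets.

\begin{theorem}\label{finite}
Let $(f,g)$ be a nonexceptional pair, let $A$ be an admissible set contained in a finitely generated field, and let $D\ge1$. Then only finitely many $\lambda\in\bC$ satisfy
\[ (x-\lambda)\mid\gcd\bigl(f^{\circ m}(x)-c(x),\,g^{\circ n}(x)-c(x)\bigr) \]
for some $m,n\ge1$ and some $c\in A[x]_D$.
\end{theorem}

For nonexceptional pairs, \cite[Theorem 1]{HT} is the case where $A$ is finite. The heart of the proof is the following bound, in which $A$ need not lie in a finitely generated field.

\begin{theorem}\label{linear}
Let $(f,g)$ be nonexceptional and let $A$ be admissible. There is a constant $B=B(f,g,A)$ such that $\gcd(f^{\circ m}-c,\,g^{\circ n}-c)$ has at most $BD$ distinct zeros, for all $m,n,D\ge1$ and all $c\in A[x]_D$.
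\end{theorem}

We can also count over all exponents at once, provided that the two iterates do not have nearly the same degree.

\begin{theorem}\label{total}
Let $(f,g)$ be nonexceptional, let $A$ be admissible, and let $\delta>0$. There is a constant $B=B(f,g,A,\delta)$ such that, for all $D\ge1$ and $c\in A[x]_D$, at most $BD\log(2D)$ numbers $\lambda$ satisfy $f^{\circ m}(\lambda)=g^{\circ n}(\lambda)=c(\lambda)$ for some $m,n\ge1$ with
\[ |m\log\deg f-n\log\deg g|\ge\delta. \]
\end{theorem}

When $\deg f\ne\deg g$ this covers all $m=n$, and so it makes \cite[Theorem 3]{HT} uniform in $c$. To include multiplicities we need the same extra hypothesis as \cite[Theorem 4]{HT}. A cycle is \emph{ramified} if it contains a critical point.

\begin{theorem}\label{mult}
Let $(f,g)$ be nonexceptional and let $A$ be admissible. There is a constant $B=B(f,g,A)$ such that
\[ \deg\gcd\bigl(f^{\circ m}-c,\,g^{\circ n}-c\bigr)\le BD \]
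for all $m,n,D\ge1$ and all $c\in A[x]_D$, except for constants $c$ that lie in a ramified cycle of both $f$ and $g$. If $D$ is fixed and $A$ lies in a finitely generated field, then all these greatest common divisors divide one nonzero polynomial.
\end{theorem}

\begin{remark}
(1) Monomial pairs must be excluded. The polynomials $f=x^2$ and $g=x^2/2$ are compositionally independent, since a word in them has the form $2^{-b}x^{2^k}$, where the $k$ binary digits of $b$ spell the word. For the integer $c=2^{2^{m+1}-1}$, however, $f^{\circ m}-c$ divides $g^{\circ(m+1)}-c$.

(2) Theorem \ref{finite} fails if $g$ is allowed to be linear. For $f=x^2$ and $g=x+1$, every integer $\lambda\ge2$ is a common zero for the constant $c=\lambda^2$.

(3) When $A=\bC$, the bound $BD$ is optimal up to the value of $B$. Fix $n$ with $\deg g^{\circ n}>D$. The roots of $f^{\circ m}-g^{\circ n}$ equidistribute on the Julia set of $f$ as $m\to\infty$ \cite{Ly}, so there are $D+1$ distinct ones for large $m$. Take $c$ to interpolate $g^{\circ n}$ at these points.
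\end{remark}

Here is the plan of the paper. Section \ref{prelim} fixes notation. In Section \ref{seclinear} we prove Theorems \ref{linear} and \ref{total}. A common zero that is not small must escape to infinity at some place. When the two iterates have comparable degrees, we show that only $O(D)$ common zeros escape at a definite rate at any one place not above $S$. At the archimedean places this uses Rolle's theorem on the curve $|f^{\circ m}|=|g^{\circ n}|$, together with the fact that level curves of the two Green functions never share an arc. On the other hand, interpolation shows that most common zeros escape at the same places, namely those where $c$ is large. When the degrees are not comparable, equidistribution forces one Julia set onto a level curve of the other Green function, which is impossible. The idea of working at a place of escape and studying level curves there occurs in Schmidt's work on small and grand orbits \cite{Sc}.

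Section \ref{secfinite} deduces Theorem \ref{finite} from Theorem \ref{linear} by known diophantine methods. Section \ref{secmult} proves Theorem \ref{mult}. We do not prove Theorem \ref{linear} with $A=\bC$ for every nonexceptional pair, nor Theorem \ref{total} with $\delta=0$. These two problems are discussed in Section \ref{further}.

\section{Preliminaries}\label{prelim}

Throughout, $f$ and $g$ have degrees $d,e>1$, and we write
\[ F=f^{\circ m},\qquad H=g^{\circ n},\qquad Q=d^m,\qquad Q'=e^n,\qquad \rho=Q/Q'. \]
The polynomial $c$ has degree at most $D$, where $D\ge1$. A \emph{common zero} is a solution of $F(\lambda)=H(\lambda)=c(\lambda)$. Implied constants do not depend on $c,D,m,n$ unless we say so. For a nonexceptional pair $F\ne H$, since the Julia sets differ.

Let $G_f=\lim d^{-m}\log^+|f^{\circ m}|$ be the Green function of $f$. It vanishes exactly on the filled Julia set $\cK_f$ and is harmonic on the complement, which is connected. The Julia set $\cJ_f=\partial\cK_f$ is the support of the equilibrium measure $\mu_f$. Let $T_f$ be the largest value of $G_f$ at a critical point of $f$. The B\"ottcher coordinate $\phi_f$ maps $\{G_f>T_f\}$ conformally onto the exterior of a disc, with $G_f=\log|\phi_f|$ and $\phi_f\circ f=\phi_f^d$. We call $f$ \emph{special} if $\cJ_f$ is a circle or a segment. In that case $T_f=0$, and the level curves of $G_f$ are circles or ellipses.

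Let $p_k(P)$ be the sum of the $k$th powers of the roots of a polynomial $P$. If $k<d^j$, then $p_k(f^{\circ j}-z)$ does not depend on the constant $z$. Hence
\begin{equation}\label{power}
p_k(f^{\circ m})=d^{m-j}p_k(f^{\circ j})\qquad(j\le m,\ k<d^j).
\end{equation}
So the \emph{moment} $M_k(f)=d^{-j}p_k(f^{\circ j})$ is independent of $j$ once $d^j>k$. It is a rational function of the coefficients of $f$, defined over $\bQ$. Near infinity,
\begin{equation}\label{expansion}
G_f(x)=\log|x|+\text{const}-\re\sum_{k\ge1}\frac{M_k(f)}{kx^k}.
\end{equation}

Now let $f,g,c$ have algebraic coefficients, and let $L$ be a number field containing all the numbers under discussion. We normalize its absolute values to extend the usual ones on $\bQ$. We write $\int$ for the sum over places $v$ with weights $[L_v:\bQ_v]/[L:\bQ]$, so the places above each place of $\bQ$ have total weight one. The Weil height is $h(x)=\int\log^+|x|_v$. The canonical height is $\hh_f=\int G_{f,v}$, where $G_{f,v}$ is the Green function at $v$. Put $b_v=1$ if $v$ is archimedean or above $S$, and $b_v=0$ otherwise. Then $G_{f,v}$ and $G_{g,v}$ both equal $\log^+|\cdot|_v+O(b_v)$.

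Let $|c|_v$ be the largest absolute value of a coefficient of $c$. Put $h(c)=\int\log^+|c|_v$, and let $h_S(c)$ be the part of this sum that comes from places above $S$. At a common zero $\lambda$ we have $G_{f,v}(c(\lambda))=QG_{f,v}(\lambda)$, and likewise for $g$. Therefore
\begin{align}
QG_{f,v}(\lambda)&=Q'G_{g,v}(\lambda)+O(b_v),\label{ratio}\\
(Q-D)\,G_{f,v}(\lambda)&\le\log^+|c|_v+O(Db_v).\label{upper}
\end{align}
The same estimates hold over a function field over $\Qbar$, with the places given by the prime divisors of a normal projective model. There $b_v$ is supported on the finitely many places of bad reduction of $f$ and $g$.

\begin{lemma}\label{small}
Let $(f,g)$ be a nonexceptional pair over $K\subset\bC$. Suppose that $K$ is a number field, or that $K$ is a function field over $\Qbar$ and the pair is not conjugate to a pair over $\Qbar$. Then, for some $\epsilon>0$, the set
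\[ \Sigma=\{\lambda\in\overline K:\hh_f(\lambda)+\hh_g(\lambda)<3\epsilon\} \]
is finite.
\end{lemma}

\begin{proof}
Otherwise both heights tend to zero along a sequence of distinct points, and $\hh_f=\hh_g$ by \cite[Proposition 7]{HT}. The proof of \cite[Proposition 8]{HT} shows that, under either hypothesis on $K$, the polynomials then have the same preperiodic points. So they have the same Julia set.
\end{proof}

By \eqref{ratio}, a common zero satisfies
\begin{equation}\label{hratio}
\hh_g(\lambda)=\rho\,\hh_f(\lambda)+O(1/Q').
\end{equation}
Thus, if $Q\le Q'$ and $Q$ is large, every common zero outside $\Sigma$ has $\hh_f(\lambda)\ge\epsilon$.

\section{Proof of Theorem \ref{linear}}\label{seclinear}

\subsection{Results from complex dynamics}

The first lemma is a form of a theorem of Fatou. We include a proof.

\begin{lemma}\label{fatou}
Let $u$ be harmonic on a disc $\Delta$ about a point $p\in\cJ_f$. Suppose that $G_f=u$ on a component $W$ of $\Delta\setminus\cK_f$ with $p\in\partial W$. Then $f$ is special.
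\end{lemma}

\begin{proof}
Near $p$, the set $\{u>0\}$ is a finite union of sectors bounded by analytic arcs. The set $W$ meets one of them. It then contains that sector, because $G_f=u>0$ at every point of the sector in $\overline W$. Near a smooth point of one of the bounding arcs we obtain a conformal map $\chi$, defined on a disc $|s|<\delta$, with $G_f(\chi(s))=\re s$ for $\re s>0$.

Put $\psi=\phi_f^{-1}$. For each large $j$ there is $\theta\in[-\pi,\pi]$ such that
\[ f^{\circ j}\bigl(\chi((s+i\theta)/d^j)\bigr)=\psi(\exp s) \]
on the part of the disc $|s|<\delta d^j-\pi$ where $\re s>T_f$. So $\psi(\exp s)$ extends to an entire function, and $\psi$ extends to $\bC^*$ with $f(\psi(w))=\psi(w^d)$. This equation implies $\log^+|\psi(w)|=O(\log|1/w|)$ as $w\to0$. Hence $\psi$ is a Laurent polynomial with a simple pole at infinity.

If $\psi$ has no pole at $0$, it is linear and $\cJ_f$ is a circle. If it has a pole of order $k$, then the germ $\phi_f\circ\psi$ at $0$ commutes with $w^d$, so it equals $\omega w^{-k}$ for a root of unity $\omega$. Then $\psi(w)=\psi(\omega w^{-k})$, which forces $k=1$ and $\psi(w)=a(w+\omega/w)+b$. In this case $\cJ_f=\psi(\{|w|=1\})$ is a segment.
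\end{proof}

\begin{proposition}\label{arc}
Let $t,t'>0$. If $\{G_f=t\}$ and $\{G_g=t'\}$ share an arc, then $G_f-G_g$ is constant near infinity.
\end{proposition}

\begin{proof}
Each level set is a finite graph that is locally a union of analytic arcs crossing at a point. By analytic continuation, the common arcs form a subgraph with no endpoints. This subgraph contains a Jordan curve $C$. In the interior $V$ of $C$ we have $G_f<t$ and $G_g<t'$ by the maximum principle.

If $t>T_f$ and $t'>T_g$, then $C$ is the whole of both level sets. Both $G_f-t$ and $G_g-t'$ are then the Green function of the exterior of $C$, and we are done. This settles the case where $f$ and $g$ are both special, so by symmetry we may assume that $f$ is not. It suffices to show that $\{G_f=2t\}$ and $\{G_g=2t'\}$ share an arc, since we can then repeat the argument.

Choose a short subarc of $C$ on which neither gradient vanishes, and let $x\mapsto x^*$ be the Schwarz reflection in it. Near this subarc,
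\begin{equation}\label{reflect}
G_f(x)+G_f(x^*)=2t,\qquad G_g(x)+G_g(x^*)=2t'.
\end{equation}
For $\theta$ in the subarc, let $x_\theta(s)$, $0<s\le2t$, be the gradient line of $G_f$ through $\theta$, parametrized by $s=G_f$. For all but countably many $\theta$ it meets no critical point of $G_f$. The reflection then continues along it, with $x_\theta(s)^*=x_\theta(2t-s)$, and the first identity in \eqref{reflect} persists. Also $x_\theta(s)\in V$ for $s<t$. After shortening the subarc, the points $q_\theta=x_\theta(2t)$ trace out an arc of $\{G_f=2t\}$. We also discard the countably many $\theta$ for which $q_\theta$ is a critical point of $G_g$ outside $\cK_g$.

We shall use the following consequence of Lemma \ref{fatou}, applied with $u(x)=2t-G_f(x^*)$:
\begin{itemize}
\item[$(*)$] as $s\to0$, the path $x_\theta(s)$ cannot converge to a point across which the reflection continues.
\end{itemize}

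If $g$ were special, $C$ would be a conic, and $x$ would be an algebraic function of $\overline{x^*}$. For all but finitely many values of $q_\theta$ its branches there are holomorphic and locally invertible, which contradicts $(*)$. So $g$ is not special.

Let $s$ decrease from $t$. As long as the second identity in \eqref{reflect} holds, we have $G_g(x^*)\ge t'$, so $2t'-G_g(x^*)$ stays harmonic. By Lemma \ref{fatou} for $g$, the path $x_\theta(s)$ cannot reach $\cK_g$ at any $s>0$. So the identity holds along the whole path, and $t'\le G_g(q_\theta)\le2t'$.

Suppose that $G_g(q_\theta)<2t'$, so that $G_g(x_\theta(s))$ has a positive limit. Choose a conformal coordinate $\xi$ at $q_\theta$ with $\re\xi=G_g$. Along the end of the path, $2t'-\overline{\xi(x^*)}$ is holomorphic in $x$, has real part $G_g(x)$, and has a limit. So $\phi_g(g^{\circ j}(x_\theta(s)))$ has a limit for a fixed large $j$. As $g^{\circ j}$ has finite fibers, $x_\theta(s)$ converges to a point $p\notin\cK_g$. The function $2t'-\overline{\xi(x^*)}$ continues across $p$, because $G_g$ is harmonic there. Hence so does the reflection, contrary to $(*)$. Thus $G_g(q_\theta)=2t'$ for a dense set of $\theta$, and so for all $\theta$.
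\end{proof}

\begin{lemma}\label{julia}
If $\cJ_g\subset\{G_f=t\}$ for some $t>0$, then $(f,g)$ is a monomial pair.
\end{lemma}

\begin{proof}
Choose a repelling periodic point $p$ of $g$ that is not a critical point of $G_f$. Let $k$ be its period, $\mu$ its multiplier, and $P$ its Poincar\'e function. Thus $P$ is entire, $P(0)=p$, $P'(0)=1$, and $P(\mu z)=g^{\circ k}(P(z))$. Take $z_0\ne0$ with $P(z_0)\in\cJ_g$. Near $0$, the set $\{G_f\circ P=t\}$ is an analytic arc containing $\mu^{-j}z_0$ for all large $j$. Hence $\mu$ is real and the arc lies on the line $\bR z_0$.

By analytic continuation, $G_f\circ P=t$ on this whole line. So $P(\bR z_0)$ is bounded. It is also invariant under $g^{\circ k}$, and therefore lies in $\cK_g$. Near $p$, then, the level curve lies in $\cK_g$ and contains $\cJ_g$. One of its two sides lies outside $\cK_g$, and $G_g$ continues harmonically from that side by reflection. By Lemma \ref{fatou}, $\cJ_g$ is a circle or a segment.

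A segment in $\{G_f=t\}$ would continue to a whole line, which is impossible. So we may assume that $\cJ_g$ is the unit circle, and then $g$ is a monomial. This circle is also a level curve of the Green function of $2x^2$. By Proposition \ref{arc}, $G_f-\log|x|$ is constant near infinity. So $\phi_f(x)=ax$, and $f$ is a monomial.
\end{proof}

\begin{corollary}\label{moments}
The pair $(f,g)$ is exceptional if and only if $G_f-G_g$ is constant near infinity, that is, if and only if $M_k(f)=M_k(g)$ for all $k$.
\end{corollary}

\begin{proof}
The last two conditions are equivalent by \eqref{expansion}, and they clearly hold for exceptional pairs. Conversely, suppose that $G_f-G_g=\kappa$ near infinity, say with $\kappa\ge0$. This identity holds on the unbounded component $W$ of $\bC\setminus(\cK_f\cup\cK_g)$. At each point of $\partial W$ one of the two functions vanishes, so $G_g=0$ and $G_f=\kappa$ there. Hence $W=\bC\setminus\cK_g$ and $\partial W=\cJ_g$. If $\kappa=0$, then $\partial W=\cJ_f$ as well. If $\kappa>0$, Lemma \ref{julia} applies.
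\end{proof}

From now on $(f,g)$ is nonexceptional. By Corollary \ref{moments}, so are its images under automorphisms of $\bC$. Let $r\ge1$ be the least integer with
\[ \gamma:=M_r(f)-M_r(g)\ne0. \]
The complex roots of all the iterates of $f$ and $g$ lie in a fixed disc $|x|\le R_0$. Expanding in power sums, we find for $r<Q\le Q'$ and large $|x|$ that
\begin{equation}\label{infinity}
\begin{gathered}
U(x):=\frac{xF'}{QF}=1+O(1/x),\\
\frac{x}{Q'}\Bigl(\frac{F'}{F}-\frac{H'}{H}\Bigr)=-(1-\rho)U(x)+\gamma x^{-r}\bigl(1+O(1/x)\bigr).
\end{gathered}
\end{equation}

\subsection{Counting common zeros at one place}

We begin with the finite places. When $f,g\in\Qbar[x]$, let $S'$ be the finite set of primes outside $S$ that divide $dr$ or lie below a place where $\gamma$ is not a unit.

\begin{lemma}\label{padic}
Let $v$ be a finite place not above $S$, and let $r<Q\le Q'$. Count the roots $\lambda$ of $F-H$ with multiplicity.
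\begin{enumerate}
\item[(a)] If $Q\ne Q'$, no root has $|\lambda|_v>1$.
\item[(b)] If $v$ is not above $S'$, at most $r$ roots have $|\lambda|_v>1$.
\item[(c)] For $\delta>0$, only $O_\delta(1)$ roots have $\log|\lambda|_v\ge\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|x|_v>1$ we have $|F(x)|_v=|x|_v^Q$ and $|H(x)|_v=|x|_v^{Q'}$, which gives (a). Now let $Q=Q'$. For a unit $a$ we have
\[ \log\frac{F}{aH}=\sum_{k\ge r}\ell_kx^{-k},\qquad \ell_k=\frac{p_k(H)-p_k(F)}{k},\qquad \ell_r=-\frac{Q\gamma}{r}. \]
If $v$ is not above $S'$, then $\ell_r$ is a unit. The reduction of $F-H$ then has degree $Q$ or $Q-r$, which gives (b).

For (c), let $j$ be least with $d^j>k$. If $j\le m$, then \eqref{power} gives $|p_k(F)|_v\le|Q|_vd^j\le|Q|_vdk$. If $j>m$, then $Q\le k$ and $|p_k(F)|_v\le1\le|Q|_vk$. The same reasoning applies to $H$, so $|\ell_k/\ell_r|_v=O(k^2)$. Thus $|\ell_k|_v\exp(-k\delta)<|\ell_r|_v\exp(-r\delta)$ for all $k$ beyond some $k_0(\delta)$. By Weierstrass preparation, the series takes each value at most $k_0(\delta)$ times on $\log|x|_v\ge\delta$.
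\end{proof}

The archimedean count needs two lemmas. Both concern sequences, and we omit the index of the sequence from the notation.

\begin{lemma}\label{winding}
Let $\Psi$ run through a sequence of meromorphic functions on a fixed bounded annulus $\Omega$ centered at $0$. Suppose that $\Psi$ has $O(D)$ poles, that $\log^+|\Psi|$ is bounded in $L^1(\Omega)$, and that $\Psi$ converges in measure to a holomorphic function that is not identically zero. Then the winding number of $\Psi$ along $|w|=s$ is at most $O(D)$ for a set of radii $s$ of positive measure. It is at least $-O(D)$ for another such set.
\end{lemma}

\begin{proof}
The sum $\sum\log|w-p|$ over the poles $p$ has $L^1$ norm $O(D)$. Adding it to $\log|\Psi|$ gives a subharmonic function $u$. The functions $u/D$ are locally bounded above. By the convergence in measure, their suprema on some fixed compact set are bounded below. So they are bounded in $L^1_{\rm loc}$ \cite[Theorem 4.1.9]{Ho}, and $\log|\Psi|$ has norm $O(D)$ on compact subsets. The winding number is the derivative, with respect to $\log s$, of the mean of $\log|\Psi|$ on $|w|=s$. Integration by parts against a fixed bump function shows that a weighted average of the winding numbers is $O(D)$.
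\end{proof}

\begin{lemma}\label{rolle}
Consider a sequence of data $(c,D,m,n)$ with $Q/D\to\infty$, each with a choice of affine coordinate $w$ and of a number $\beta>0$. Suppose that, locally uniformly on a fixed open set in the $w$-plane,
\[ \frac{F'}{QF}\to\alpha,\qquad \frac1\beta\Bigl(\frac{F'}{F}-\frac{H'}{H}\Bigr)\to\eta, \]
where derivatives are taken in $w$ and $\alpha,\eta$ are holomorphic. Suppose that there is no arc on which the real parts of local primitives of $\alpha$ and $\eta$ are both constant. Then each compact subset of the open set contains $O(D)$ common zeros.
\end{lemma}

\begin{proof}
Suppose not, and take a weak limit of the normalized counting measures. Along a subsequence we find a point, say $w=0$, such that the number of common zeros in each neighborhood of it, divided by $D$, tends to infinity. Let $\Theta$ be the branch of $\beta^{-1}\log(F/H)$ that vanishes at a common zero tending to $0$. Then $\Theta$ converges to the primitive $\Theta_\infty$ of $\eta$ that vanishes at $0$. The hypothesis on arcs implies that $\eta$ is not identically zero. So $\Theta_\infty=\xi^k$ for a conformal coordinate $\xi$ and some $k\ge1$. All common zeros near $0$ lie on $\Gamma=\{\re\Theta=0\}$.

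We first complexify $\Gamma$. For a meromorphic function $u$, write $u^\dagger(z)=\overline{u(\bar z)}$. Choose small discs $\Delta\Subset\Delta'$ about $0$ with $\sup_\Delta|\xi|<\inf_{\partial\Delta'}|\xi|$. By Rouch\'e's theorem, for $w\in\Delta$ the equation
\[ \Theta(w)+\Theta^\dagger(z)=0 \]
eventually has exactly $k$ solutions $z_1(w),\dots,z_k(w)$ in $\Delta'$, and $\Theta$ takes each value at most $k$ times in $\Delta$. If $w\in\Gamma$, one of the $z_j(w)$ is $\bar w$. Put $a=(F'/F-c'/c)/Q$ and
\begin{align*}
\Psi(w)&=\prod_{j=1}^k\bigl(a(w)(\Theta')^\dagger(z_j)-a^\dagger(z_j)\Theta'(w)\bigr),\\
\Pi(w)&=\prod_{j=1}^kc(w)c^\dagger(z_j).
\end{align*}
Both $\Pi$ and $\Pi\Psi$ are holomorphic on $\Delta$, and $\Pi$ has at most $2kD$ zeros.

Fix an annulus $\Omega\Subset\Delta\setminus\{0\}$ centered at $0$. There the $z_j$ converge to the $k$ distinct univalent functions defined by $\xi^\dagger(z)=\omega\xi(w)$, where $\omega^k=-1$. The $L^1$ norm of $c'/c$ on $\Delta'$ is $O(D)=o(Q)$, wherever the roots of $c$ lie. So the factors of $\Psi$ converge in $L^1(\Omega)$ to the functions $\alpha(w)\eta^\dagger(z)-\alpha^\dagger(z)\eta(w)$, which are holomorphic on $\Delta$. On the arc $\bar\xi=\omega\xi$ we have $z=\bar w$ and $\re\Theta_\infty=0$, and the corresponding function equals $2i\im(\alpha\bar\eta)$. By the hypothesis on arcs, it is not identically zero. Lemma \ref{winding} and the argument principle now show that $\Pi\Psi$ has $O(D)$ zeros in the disc enclosed by $\Omega$.

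Take a smaller disc $\Delta_0$ about $0$ whose boundary crosses $\{\re\Theta_\infty=0\}$ transversally. Then $\Gamma$ meets $\partial\Delta_0$ in $O(1)$ points. Inside $\Delta_0$ it has no loops or endpoints, by the maximum principle. So $\Gamma\cap\Delta_0$ consists of $O(1)$ smooth arcs. The function $\log|F/c|$ vanishes at each common zero. By Rolle's theorem, between two common zeros on one arc there is a zero of $c$ or a point where $\im(a\overline{\Theta'})=0$. A point of the second kind is a zero of $\Pi\Psi$. Hence $\Delta_0$ contains $O(D)$ common zeros, a contradiction.
\end{proof}

\begin{proposition}\label{complex}
Let $\delta>0$, let $\delta\le\rho\le1$, and let $c\in\bC[x]$ with $c\ne F$. Then only $O_\delta(D)$ common zeros satisfy $G_f(\lambda)\ge\delta$.
\end{proposition}

\begin{proof}
Suppose that along some sequence the number of these common zeros, divided by $D$, tends to infinity. They are roots of $F-c$, so $Q/D\to\infty$. Let $R$ be their largest modulus. After passing to a subsequence, $\rho\to\rho_\infty$ and one of the following three cases holds.

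\smallskip\noindent\textbf{Case I: $R$ is bounded.} Since $QG_f(\lambda)=Q'G_g(\lambda)+O(1)$, the points lie in a fixed compact subset of $\bC\setminus(\cK_f\cup\cK_g)$. Apply Lemma \ref{rolle} with $w=x$ and $\beta=Q$. The real parts of the primitives are $G_f$ and $G_f-G_g/\rho_\infty$. By Proposition \ref{arc} and Corollary \ref{moments}, they are not both constant on any arc. This gives a contradiction.

\smallskip
In the other two cases $R\to\infty$. Then all but $D$ of the points have modulus at least $R/4$, as we now check. For any $z\in\bC$, the mean of $\log\bigl(|s-|z||/(R+|z|)\bigr)$ over $R/4\le s\le R/2$ is bounded below by an absolute constant. So on some circle $|x|=s$ in this range,
\[ |c(x)|\ge\exp(-O(D))\max_{|y|=R}|c(y)|\ge\exp(-O(D))\,|a_F|(R-R_0)^Q, \]
where $a_F$ is the leading coefficient of $F$. On the same circle $|F|\le|a_F|(R/2+R_0)^Q$, which is smaller. By Rouch\'e's theorem, $F-c$ has at most $D$ zeros inside.

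\smallskip\noindent\textbf{Case II: $R\to\infty$ and $(1-\rho)R^r\to\tau<\infty$.} Apply Lemma \ref{rolle} to $1/4\le|w|\le1$, with $w=x/R$ and $\beta=Q'R^{-r}$. By \eqref{infinity}, the real parts of the primitives are
\[ \log|w|\qquad\text{and}\qquad-\tau\log|w|-\re(\gamma w^{-r})/r. \]
They are not both constant on any arc, and we again have a contradiction.

\smallskip\noindent\textbf{Case III: $(1-\rho)R^r\to\infty$.} Put $R_1=T(1-\rho)^{-1/r}$, where $T$ is a large constant. Then $R/R_1\to\infty$. Let $\zeta$ be the constant multiple of $(F/H)^{1/(Q-Q')}$ for which $\zeta/x\to1$ at infinity. By \eqref{infinity}, for $|x|\ge R_1$ we have
\[ \frac{x\zeta'}{\zeta}=U(x)-\frac{\gamma x^{-r}}{1-\rho}\bigl(1+O(1/x)\bigr)=1+O\Bigl(\frac{R_1}{T|x|}\Bigr). \]
Hence $\zeta=x+O(R_1/T)$ and $\zeta'=1+O(1/T)$, and we may use $\zeta$ as a conformal coordinate on $|\zeta|>2R_1$. The common zeros of modulus at least $R/4$ lie on one circle $|\zeta|=R_2$, where $R_2/R\to1$. Put
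\[ a(\zeta)=\frac{\zeta}{Q}\frac{d}{d\zeta}\log\frac Fc,\qquad \Psi(\zeta)=a(\zeta)-a^\dagger(R_2^2/\zeta). \]
The function $\Psi$ is meromorphic on $2R_1<|\zeta|<R_2^2/(2R_1)$, with at most $2D$ poles. On $|\zeta|=R_2$ it is a nonzero constant times the angular derivative of $\log|F/c|$.

The contribution of $F$ to $a$ is
\[ \frac{U}{x\zeta'/\zeta}=1+\frac{\gamma\zeta^{-r}}{1-\rho}\bigl(1+O(1/T)\bigr). \]
Consider $\Psi$ on the annulus $3<|\zeta/R_1|<4$, in the variable $\zeta/R_1$. The two constant terms $1$ cancel. The two contributions of $c$ have $L^1$ norm $O(D/Q)$. The remaining term of $a^\dagger(R_2^2/\zeta)$ tends to zero. The remaining term of $a(\zeta)$ is holomorphic, with modulus between two positive constants. So Lemma \ref{winding} applies along a subsequence. It gives a circle on which the winding number $W$ of $\Psi$ is at least $-O(D)$.

Since $\Psi(R_2^2/\bar\zeta)=-\overline{\Psi(\zeta)}$, the winding number on the mirror image of this circle is $-W$. So $\Psi$ has at most $2D-2W=O(D)$ zeros between the two circles. By Rolle's theorem, $|\zeta|=R_2$ carries $O(D)$ common zeros, a contradiction.
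\end{proof}

\subsection{Proofs of Theorems \ref{linear} and \ref{total}}

Let $\Lambda_m(c)$ be the set of $\lambda$ such that $f^{\circ m}(\lambda)=g^{\circ n}(\lambda)=c(\lambda)$ for some $n$ with $e^n\ge d^m$. We first treat algebraic coefficients.

\begin{proposition}\label{global}
Let $f,g,c\in\Qbar[x]$ with $c\ne f^{\circ m}$. Then
\[ \#\Lambda_m(c)=O\bigl(D+h_S(c)\bigr), \]
where the implied constant depends only on $f$ and $g$.
\end{proposition}

\begin{proof}
Suppose that $\#\Lambda_m(c)/(D+h_S(c))\to\infty$ along a sequence. Since $\#\Lambda_m(c)\le\max(Q,D)$, we have $D+h_S(c)=o(Q)$. Discard the points of $\Sigma$, so that $\hh_f(\lambda)\ge\epsilon$ for the others. Choose an exponent $n$ for each point, and consider a weak limit of the distributions of $\rho$ in $[0,1]$. After passing to a subsequence and keeping a positive proportion of the points, we may assume that either
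\begin{enumerate}
\item[(I)] all the points have the same $n$, and $\rho\ge\rho_0$ for a fixed $\rho_0>0$; or
\item[(II)] $\rho\to0$ uniformly over the points.
\end{enumerate}
Finally, keep a subset $\Lambda$ of $N$ points, where $D=o(N)$ and $N=o(Q)$. Write $\avg$ for the average over $\Lambda$.

Put $t_v=Q^{-1}\log^+|c|_v$ and $t=\int t_v$. By \eqref{upper},
\begin{equation}\label{tv}
G_{f,v}(\lambda)\le(1+o(1))\,t_v+o(1)\,b_v
\end{equation}
uniformly in $v$ and $\lambda$. In particular $t\ge\epsilon/2$ eventually, and $h(\lambda)=O(t)$. Since $h_S(c)=o(Q)$, the places above $S$ contribute $o(1)$ to each $\hh_f(\lambda)$.

We show that \eqref{tv} is nearly an equality on average. Let
\[ E_v(\lambda)=\sum_{\mu\in\Lambda,\ \mu\ne\lambda}\bigl(\log^+|\mu|_v+\log^+|\lambda-\mu|_v^{-1}\bigr), \]
so that $\int E_v(\lambda)=O(Nt)$. By Lagrange's interpolation formula, among any $D+1$ points of $\Lambda$ there is one with
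\begin{equation}\label{lagrange}
\log^+|c|_v\le\log^+|c(\lambda)|_v+E_v(\lambda)+O(Db_v).
\end{equation}
So at each place \eqref{lagrange} holds for at least $N-D$ points. Sum over these points and then over $v$. As $h(c(\lambda))=Q\hh_f(\lambda)+O(1)$, we get
\[ (N-D)Qt\le NQ\avg\hh_f+O(N^2t). \]
Together with \eqref{tv}, this gives
\begin{equation}\label{regular}
\int\avg G_{f,v}=(1+o(1))\,t,\qquad \int\avg|G_{f,v}-t_v|=o(t).
\end{equation}

\smallskip\noindent\textbf{Case I.} Fix $0<\delta\le\rho_0$ with $(1+\#S')\delta\le\epsilon/4$. At an archimedean place, or a place above $S'$, only $O_\delta(D)=o(N)$ points have $G_{f,v}\ge\delta$. This follows from Lemma \ref{padic}(c) and from Proposition \ref{complex}, applied to the finitely many conjugates of $(f,g)$. At these places \eqref{tv} gives $\avg G_{f,v}\le\delta+o(t_v+1)$. At the finite places not above $S\cup S'$, Lemma \ref{padic}(b) gives $\avg G_{f,v}\le2rt_v/N$. Hence
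\[ \int\avg G_{f,v}\le\epsilon/4+o(t)\le(1/2+o(1))\,t, \]
contrary to \eqref{regular}.

\smallskip\noindent\textbf{Case II.} The difference $\hh_f-\hh_g$ is bounded. So \eqref{hratio} shows that $\hh_f=O(1)$ and $\hh_g=o(1)$ on $\Lambda$, and \eqref{regular} gives $t=O(1)$. By Lemma \ref{padic}(a), the archimedean places contribute at least $\epsilon-o(1)$ to $\avg\hh_f$. We also have $G_{f,v}\le G_{g,v}+O(1)$ and $\int\avg G_{g,v}=o(1)$. It follows that the archimedean places with $\avg G_{f,v}\ge\epsilon/2$ have total weight bounded away from zero.

Let $a_g$ be the leading coefficient of $g$, and define the energy
\[ I_v=2\avg G_{g,v}-\frac{\log|a_g|_v}{e-1}-\frac1{N(N-1)}\sum_{\lambda\ne\mu}\log|\lambda-\mu|_v. \]
By the product formula, $\int I_v=2\avg\hh_g=o(1)$. We have $I_v\ge0$ when $b_v=0$. At the other places $I_v\ge-O(\log N/N)$ by \cite[Theorem 1.1]{Ba}. Hence $\int|I_v|=o(1)$. We can therefore choose, for each term of the sequence, an archimedean place $v$ with
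\[ \avg G_{f,v}\ge\epsilon/2,\qquad \avg|G_{f,v}-t_v|\to0,\qquad I_v\to0. \]
Along a subsequence these places give the same embedding of the coefficients of $f$ and $g$ in $\bC$. Finite sets of growing size whose energy tends to zero equidistribute with respect to $\mu_g$ \cite[\S4]{BR}. So each neighborhood of a point $p\in\cJ_g$ contains a positive proportion of $\Lambda$, and hence $t_v\to G_f(p)$. Thus $G_f$ is constant on $\cJ_g$, with value at least $\epsilon/2$. This contradicts Lemma \ref{julia}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
By symmetry in $f$ and $g$, it is enough to show that $\#\Lambda_m(c)=O(D)$ for $c\in A[x]_D$.

Suppose first that $(f,g)$ is not conjugate to a pair over $\Qbar$. Then $A$ is of type (i). Work over the function field generated over $\Qbar$ by the coefficients of $f,g$ and the generators of the module. There $h(c)=O(1)$. By \eqref{upper} and \eqref{hratio}, there is a constant $C_0$ such that $\Lambda_m(c)\subset\Sigma$ whenever $Q\ge C_0D$. For the other $m$, we have $\#\Lambda_m(c)\le\max(Q,D)=O(D)$.

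Suppose next that a linear polynomial $\ell$ conjugates $(f,g)$ to a pair over $\Qbar$. If $A$ is of type (ii), take $\ell=x$. Replace $f,g,c$ by their conjugates. All common zeros are roots of some $F-H$, so they and their images under $c$ are algebraic. If $c\notin\Qbar[x]$, interpolation shows that there are at most $D$ of them in total.

If $c\in\Qbar[x]$, we claim that $h_S(c)=O(D)$. For type (ii), $h_S(c)=0$. For type (i), consider the $\Qbar$-algebra generated by the generators of the module and the coefficients of $\ell^{\pm1}$. Choose a $\Qbar$-algebra homomorphism from it to $\Qbar$, and a common denominator $q$ for the images of these elements. The homomorphism fixes $c$, so $q^{D+2}c$ has integral coefficients. This proves the claim, and Proposition \ref{global} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{total}]
By symmetry we need only count common zeros with $\rho\le\exp(-\delta)$. If $(f,g)$ is not conjugate to a pair over $\Qbar$, the preceding proof shows that only $O(\log2D)$ values of $m$ give points outside $\Sigma$, and each gives $O(D)$ points.

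Otherwise we may assume that $f,g,c\in\Qbar[x]$ and $h_S(c)=O(D)$. By \eqref{hratio}, the points being counted have height $O_\delta(1)$. Let $m_0$ be the least integer such that the exponents $m\le m_0$ give more than $D$ of them; if there is none, we are done. Interpolation at $D+1$ of these points gives $h(c)=O(D^2d^{m_0})$. By \eqref{upper} and \eqref{hratio}, we have $\Lambda_m(c)\subset\Sigma$ once $d^{m-m_0}$ exceeds a constant times $D^2$. This leaves $O(\log2D)$ values $m\ge m_0$, and each gives $O(D)$ points.
\end{proof}

\section{Proof of Theorem \ref{finite}}\label{secfinite}

Theorem \ref{linear} bounds the degrees of the common zeros over the field of coefficients. To pass from there to finiteness we follow the method of Ghioca, Tucker and Zieve \cite{GTZ}, with Siegel's theorem replaced by a gonality argument of the kind used by Doyle and Poonen \cite{DP}. We use four known results. In them $K\subset\bC$ is a finitely generated field.

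\begin{enumerate}
\item[(A)] There is a height on $\overline K$ with finitely many points of bounded height and bounded degree. The associated canonical heights $\hh_f,\hh_g$ exist and differ from it by bounded functions \cite{Mo}.
\item[(B)] Suppose that, for every $j$, the curve $f^{\circ j}(X)=g^{\circ j}(Y)$ has a component of genus zero with at most two places at infinity. Then $f$ and $g$ have a common iterate, or form a monomial pair, or are simultaneously conjugate to Chebyshev polynomials up to sign \cite[Propositions 4.1 and 5.1]{GTZ}. In each case the pair is exceptional.
\item[(C)] If a complex function field of genus $g_0$ is generated by two subfields of indices $n_1,n_2$ and genera $g_1,g_2$, then $g_0\le n_1g_1+n_2g_2+(n_1-1)(n_2-1)$ \cite[Theorem 3.11.3]{St}.
\item[(D)] A geometrically irreducible curve over $K$ with infinitely many points of degree at most $\nu$ has, over $\bC$, a nonconstant function of degree at most $2\nu$. This is the consequence drawn in \cite{AH,Fr} from Faltings' theorem \cite{Fa}, which holds over finitely generated fields.
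\end{enumerate}

\begin{proof}[Proof of Theorem \ref{finite}]
Let $K$ be a finitely generated field containing $A$ and the coefficients of $f$ and $g$. Each greatest common divisor is defined over $K$. By Theorem \ref{linear}, its zeros have degree at most $\nu$ over $K$, where $\nu=\lceil BD\rceil$ is fixed. Suppose that there are infinitely many such zeros $\lambda$, and put $y=f^{\circ m}(\lambda)=g^{\circ n}(\lambda)$.

Use the heights in (A). Each value of $y$ occurs for only finitely many $\lambda$, since $\hh_f(\lambda)\le\hh_f(y)$. So does each value of $m$. Indeed, $e^n\hh_g(\lambda)\le d^m\hh_g(\lambda)+O_m(1)$ bounds the height when $n$ is large, and $F\ne H$ for the other $n$. The same holds for each value of $n$. So there is a sequence with distinct values $y$ and with $m,n\to\infty$. For every $j$, the points $(f^{\circ(m-j)}(\lambda),g^{\circ(n-j)}(\lambda))$ then give infinitely many points of degree at most $\nu$ on the curve
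\[ C_j:\quad f^{\circ j}(X)=g^{\circ j}(Y). \]
By (D), the normalization $Z$ of some component of $C_j$ has a nonconstant function $\psi$ of degree at most $2\nu$.

Let $k$ be the degree of the function $f^{\circ j}(X)$ on $Z$. Then $X$ and $Y$ have degrees at most $k/2^j$. In particular $k\ge2^j$, and $Z$ has at most $k/2^j$ places at infinity. By (C), the fields $\bC(X,\psi)$ and $\bC(Y,\psi)$ have genus at most $2\nu k/2^j$. They generate $\bC(Z)$ and have index at most $2\nu$. By (C) again, $Z$ has genus at most $12\nu^2k/2^j$. So the Euler characteristic of the affine curve $Z$ satisfies
\[ -\chi(Z)\le25\nu^2k/2^j. \]

On the other hand, (B) gives a $j_0$ such that the normalization of each component of $C_{j_0}$ has Euler characteristic at most $-1$. For $j>j_0$, the curve $Z$ is a finite cover of one of these, of degree at least $k/(de)^{j_0}$. The Riemann--Hurwitz formula gives $-\chi(Z)\ge k/(de)^{j_0}$. For large $j$ this is a contradiction.
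\end{proof}

\section{Proof of Theorem \ref{mult}}\label{secmult}

The multiplicity of $\lambda$ in $\gcd(F-c,H-c)$ is at most $\ord_\lambda(F-H)$. We bound this order first at a given point, and then at all points that escape at a definite rate. By \cite[Theorem 1.1]{GTZ}, an orbit of $f$ and an orbit of $g$ have finite intersection, since $f$ and $g$ have no common iterate. So for a given $\lambda$, only finitely many values $y=F(\lambda)=H(\lambda)$ occur.

\begin{lemma}\label{fixed}
Fix $\lambda\in\bC$. If $F(\lambda)=H(\lambda)=y$, then
\[ \ord_\lambda(F-H)=O_\lambda\bigl(\ord_\lambda(F-y)\bigr). \]
\end{lemma}

\begin{proof}
We may fix $y$. We may also assume that $F-y$ and $H-y$ have the same order $\nu$ at $\lambda$, since otherwise the claim is clear.

If infinitely many $m$ satisfy $f^{\circ m}(\lambda)=y$, then $y$ is periodic. These $m$ then form finitely many progressions $m_0+kl$, $k\ge0$, where the multiplier $\mu$ of $f^{\circ l}$ at $y$ is $0$, is $1$, or is nonzero and not a root of unity. So in all cases the germs of $F$ at $\lambda$ fall into finitely many families of the following two kinds.
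\begin{enumerate}
\item[(a)] The order $\nu$ is constant, and each Taylor coefficient is a polynomial in one parameter. This covers a single germ, the case $\mu=1$ with parameter $k$, and the formally linearizable case with parameter $\mu^k$.
\item[(b)] $F=a(u^\nu)$ for fixed invertible germs $a,u$, where $\nu$ increases strictly with $k$. This is the case $\mu=0$, by B\"ottcher's theorem.
\end{enumerate}
The same holds for $H$. Fix one family for each.

If both are of kind (a), the Taylor coefficients of $F-H$ are polynomials in two parameters. Finitely many of them generate the ideal of all of them. As $F\ne H$, the order of $F-H$ is bounded. If exactly one family is of kind (b), then at most one of its members has the required order $\nu$, and we are in the previous case.

Finally let $F=a(u^\nu)$ and $H=b(w^\nu)$, and write $b^{-1}(a(z))=z\theta(z)$. Then
\[ \ord_\lambda(F-H)=\nu+\ord_\lambda\bigl((w/u)^\nu-\theta(u^\nu)\bigr). \]
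If $w/u$ is constant, the last order is $0$ or $\nu\ord_0(\theta-\theta(0))$, and it is finite. Otherwise the derivative of $(w/u)^\nu$ has order independent of $\nu$, while that of $\theta(u^\nu)$ has order at least $\nu-1$. The last order is then bounded.
\end{proof}

\begin{lemma}\label{escape}
Let $\delta>0$. If $Q\le Q'$ and $Q$ is large in terms of $\delta$, then every complex root $\lambda$ of $F-H$ with $G_f(\lambda)\ge\delta$ has multiplicity $O_\delta(1)$.
\end{lemma}

\begin{proof}
Take any sequence of such roots with $Q\to\infty$. By Hurwitz's theorem, it suffices to find a subsequence, and local coordinates, in which a multiple of the derivative of $\log(F/H)$ has a limit that is not identically zero.

If $\lambda\to\infty$, use the coordinate $x/\lambda$ and divide \eqref{infinity} by $1-\rho+|\lambda|^{-r}$. If $\lambda$ is bounded and $\rho\to\rho_\infty>0$, use Case I of the proof of Proposition \ref{complex}.

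There remains the case where $\lambda$ converges and $\rho\to0$. Then $G_g(\lambda)$ is comparable to $\rho$. Put $T=T_g+4$, and choose $k$ with $T\le e^kG_g(\lambda)<eT$, so that $e^{n-k}$ is comparable to $Q$. Let $\Delta$ be the disc of radius one about $g^{\circ k}(\lambda)$ in the coordinate $\log\phi_g$, and let $V$ be the component of $(g^{\circ k})^{-1}(\Delta)$ containing $\lambda$. The sets $g^{\circ j}(V)$, $0\le j\le k$, are simply connected. They are disjoint, because $G_g$ varies by a factor less than $2$ on each. So each critical point of $g$ lies in at most one of them, and $g^{\circ k}:V\to\Delta$ has degree at most $2^{e-1}$.

Let $\chi$ map the unit disc conformally onto $V$, with $\chi(0)=\lambda$. Up to an additive constant, $\log\phi_g\circ g^{\circ k}\circ\chi$ is a Blaschke product of bounded degree that vanishes at $0$. Along a subsequence it has a nonconstant limit, and so $Q^{-1}(\log H\circ\chi)'$ has a nonzero limit. The area of $V$ tends to zero, because $V\subset\{0<G_g<2G_g(\lambda)\}$. Hence $\chi'\to0$ locally uniformly. Since $F'/(QF)$ is bounded near the limit of $\lambda$, we get $Q^{-1}(\log F\circ\chi)'\to0$. This gives the required limit.
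\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}]
We may assume that $Q\le Q'$. We may also assume that $Q\ge C_0D$ for a large constant $C_0$, since $\deg(F-c)\le\max(Q,D)$.

Consider first a common zero $\lambda$ in the finite set $\Sigma$, and put $y=c(\lambda)$. Suppose that $c$ is nonconstant. If the multiplicity of $\lambda$ exceeds $D$, then $\ord_\lambda(F-y)=\ord_\lambda(c-y)\le D$, so the multiplicity is $O(D)$ by Lemma \ref{fixed}. Suppose instead that $c=y$ is constant. It lies in no ramified cycle of one of the two polynomials, so $\ord_\lambda(F-y)$ or $\ord_\lambda(H-y)$ is bounded. As only finitely many pairs $(\lambda,y)$ occur, $\Sigma$ contributes $O(D)$ to the degree.

If $(f,g)$ is not conjugate to a pair over $\Qbar$, there are no other common zeros. Otherwise, conjugate as in the proof of Theorem \ref{linear}. The monic greatest common divisor divides $F-H$, so it lies in $\Qbar[x]$. We may assume that its degree exceeds $D$. Then $c$ is the remainder of $F$ on division by it, so $c\in\Qbar[x]$ and $h_S(c)=O(D)$.

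Let $\lambda\notin\Sigma$ be a common zero, so that $\hh_f(\lambda)\ge\epsilon$. By \eqref{upper}, the places above $S$ contribute at most $\epsilon/2$ to this height if $C_0$ is large. Put $\delta=\epsilon/(2+2\#S')$. Then either $|\lambda|_v>1$ at a finite place not above $S\cup S'$, or $G_{f,v}(\lambda)\ge\delta$ at a place that is archimedean or above $S'$. By Lemmas \ref{padic} and \ref{escape}, $\lambda$ has multiplicity $O(1)$. There are $O(D)$ such points by Theorem \ref{linear}, and the degree bound follows.

For the last assertion, take the product of $(x-\lambda)^{\lceil BD\rceil}$ over the finite set given by Theorem \ref{finite}.
\end{proof}

\section{Further directions}\label{further}

For algebraic coefficients, admissibility is needed only to control the term $h_S(c)$ in Proposition \ref{global}. We do not know whether that term is necessary.

\begin{question}
Does Theorem \ref{linear} hold with $A=\bC$ for every nonexceptional pair?
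\end{question}

The answer is yes when $f,g\in\Qbar[x]$ and $S$ is empty. In general our argument lacks a count of the escaping common zeros at a place of bad reduction. Proposition \ref{complex} uses complex conjugation to turn the equations $F=H=c$ into one whose complexity does not grow with $m$ and $n$. At a $p$-adic place one might try a Frobenius automorphism for the same purpose. Any bound in terms of $f$, $g$ and $D$ would be enough, by Section \ref{secfinite}, to remove admissibility from Theorem \ref{finite}.

\begin{question}
Let $(f,g)$ be nonexceptional. Is the total number of common zeros, over all $m$ and $n$, bounded in terms of $f$, $g$ and $D$ as $c$ runs through $\bC[x]_D$?
\end{question}

For admissible coefficients, Theorem \ref{finite} gives such a bound over each finitely generated field. Theorem \ref{total} gives one with no restriction on the field, except when $d^m/e^n$ is close to $1$. In that range \eqref{hratio} no longer bounds the heights of the common zeros.

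Finally, our constants come from compactness arguments and depend on the coefficients of $f$ and $g$. In view of \cite{GY,JY}, one may ask whether they can be chosen to depend only on the degrees.

\end{document}
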